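\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{note}{Note}
\newtheorem*{rem}{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\Om}{\Omega^{\mathrm{spin}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}
\title{The intersection of any number of 3-spheres in the 5-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

When $r$ embedded 3-spheres meet transversely in $S^5$, each of them contains a link cut out by the others. For $r=2$, Ogasa found which links occur. We solve this problem for every $r$, with prescribed knot types of the spheres, when every two spheres meet. Besides linking numbers there is one obstruction, and it lies in an explicit quotient of $\Om_4(T^r)$. For $r=3$ it reduces to Arf invariants, and this answers a question of Ogasa.

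We also solve the problem when no three spheres meet pairwise. There Milnor's invariants of all lengths are obstructions. Finally, for every closed connected oriented 3-manifold, we determine the double point sets of its transverse immersions in $S^5$.

\section{Introduction and Main results}

Consider oriented 3-spheres $S^3_1,\dots,S^3_r$, smoothly embedded in $S^5$ in general position. Any two of them meet in oriented circles, and no three have a common point. So $S^3_i$ contains a link $L_i$, which is the union of the sublinks $L_{ij}=S^3_i\cap S^3_j$. We ask which collections of links arise in this way.

\begin{dfn}
An \emph{$r$-system} $\LL$ ($r\ge2$) consists of oriented links $L_i=\coprod_{j\ne i}L_{ij}\subset S^3_i$ and, for each pair $\{i,j\}$, a bijection between the components of $L_{ij}$ and those of $L_{ji}$. A matched pair $c=(c_i,c_j)$, with $c_i\subset L_{ij}$ and $c_j\subset L_{ji}$, is a \emph{circle of type $\{i,j\}$}. The system is \emph{full} if no $L_{ij}$ is empty. It is \emph{triangle-free} if, for all distinct $i,j,k$, one of $L_{ij},L_{jk},L_{ki}$ is empty.
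\end{dfn}

\begin{dfn}
A \emph{realization} of $\LL$ is a transverse immersion $f:\coprod S^3_i\to S^5$, injective on each sphere, such that $S^3_i\cap f^{-1}f(S^3_j)=L_{ij}$ as oriented links and $f(c_i)=f(c_j)$ for each circle $c$. Given 3-knots $X_1,\dots,X_r$, we call $(\LL,X_1,\dots,X_r)$ \emph{realizable} if some realization has $f(S^3_i)$ equivalent to $X_i$ for all $i$.
\end{dfn}

We call $\LL$ \emph{admissible} if each circle $c$, of type $\{i,j\}$ say, satisfies
\begin{align}
\lk(c_i,L_{ij}-c_i)&\equiv\lk(c_j,L_{ji}-c_j)\pmod 2,\tag{A1}\\
\lk(c_i,L_{ik})&=\lk(c_j,L_{jk})\qquad(k\ne i,j).\tag{A2}
\end{align}
Denote the common values by $\varepsilon_c\in\Z_2$ and $\ell_{ck}\in\Z$.

A link $L$ is \emph{proper} if $\lk(K,L-K)$ is even for each component $K$. The main theorem of Ogasa \cite[Theorem 1.1]{O1} says that, for $r=2$ and any $X_1,X_2$, realizability is equivalent to the following condition on $(L_{12},L_{21})$.
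\begin{itemize}
\item[(O)] (A1) holds, and if the two links are proper then their Arf invariants agree.
\end{itemize}

For general $r$ we use the abelian group
\[
A_r=\bigoplus_{i<j}\Z_2\,\eta^2x_ix_j\ \oplus\bigoplus_{i<j<k}\Z_2\,\eta x_ix_jx_k\ \oplus\bigoplus_{i<j<k<l}\Z\,x_ix_jx_kx_l .
\]
A product of four of the symbols $\eta,x_1,\dots,x_r$ is evaluated in $A_r$ by the rules
\begin{equation}\label{rules}
2\eta=0,\quad \eta^3=0,\quad \eta x_i=x_i\eta,\quad x_ix_j=-x_jx_i,\quad x_i^2=\eta x_i .
\end{equation}
For admissible $\LL$ and a circle $c$ of type $\{i,j\}$, put $\lambda_c=\varepsilon_c\eta+\sum_{k\neq i,j}\ell_{ck}x_k$. Let $J(\LL)\subset A_r$ be generated by the elements
\[
x_ix_j\lambda_c\,y\qquad(c\text{ of type }\{i,j\},\quad y\in\{\eta,x_1,\dots,x_r\}).
\]
In \S3 we define an invariant $\theta(\LL)\in A_r/J(\LL)$. The coefficients of a representative are given by Arf invariants and triple point numbers of Seifert surfaces (Proposition \ref{coeff}). Thus the condition $\theta(\LL)=0$ amounts to a finite system of linear equations over $\Z$.

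\begin{thm}\label{main}
Let $\LL$ be a full $r$-system, and let $X_1,\dots,X_r$ be any 3-knots. Then $(\LL,X_1,\dots,X_r)$ is realizable if and only if $\LL$ is admissible and $\theta(\LL)=0$.
\end{thm}

The case $r=2$ is Ogasa's theorem. The case $r=3$ also has a closed form.

\begin{cor}\label{three}
Let $\LL$ be a full 3-system, and put $\ell=\lk(L_{12},L_{13})$. Then $(\LL,X_1,X_2,X_3)$ is realizable if and only if the following hold.
\begin{enumerate}
\item[(1)] $\LL$ is admissible.
\item[(2)] $\Arf(L_{ij})=\Arf(L_{ji})$ whenever $L_{ij}$ is proper.
\item[(3)] If $L_1,L_2,L_3$ are all proper (so that $\ell$ is even), then
\[\Arf(L_1)+\Arf(L_2)+\Arf(L_3)\equiv \ell/2\pmod2 .\]
\end{enumerate}
\end{cor}

\begin{note}
Problem 1.4 of \cite{O1} is the case where the six links $L_{ij}$ are knots. Its answer is as follows. The three 2-component links must have the same linking number $\ell$, matched knots must have the same Arf invariant, and for even $\ell$ the congruence in (3) must hold. These conditions suffice.
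\end{note}

With four spheres an integer obstruction appears. Suppose that all $\ell_{ck}$ vanish. Then each $L_{ij}$ has a Seifert surface that misses the rest of $L_i$. Let $\mu_i(jkl)$ be the triple intersection number of such surfaces for $L_{ij},L_{ik},L_{il}$. For knots this is Milnor's triple linking number, up to a sign convention.

\begin{cor}\label{split}
Let $\LL$ be full and admissible, with $r\geq3$ and all $\ell_{ck}=0$. Then $(\LL,X_1,\dots,X_r)$ is realizable if and only if every subsystem on three indices satisfies the conditions of Corollary \ref{three}, and
\[\mu_i(jkl)-\mu_j(ikl)+\mu_k(ijl)-\mu_l(ijk)=0\qquad(i<j<k<l).\]
\end{cor}

If some spheres are required to be disjoint, the answer is of a different kind. Let $M_i$ be the result of surgery on $L_i$, where each $L_{ij}$ is framed by a Seifert surface of $L_{ij}$. The next condition is modelled on the invariant of Levine \cite{L3}.

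\begin{dfn}
$L_i$ has \emph{property} (F) if there are a finitely presented group $G$ with $H_2(G)=0$, elements $m_j\in G$ indexed by the nonempty $L_{ij}$, and a homomorphism $\pi_1(M_i)\to G$, such that:
\begin{itemize}
\item the $m_j$ normally generate $G$ and form a free basis of $H_1(G)$;
\item each meridian of $L_{ij}$ goes to a conjugate of $m_j$;
\item $[M_i]$ goes to $0\in H_3(G)$.
\end{itemize}
\end{dfn}

\begin{thm}\label{free}
A triangle-free system is realizable if and only if each $L_i$ has property {\rm(F)} and each pair $(L_{ij},L_{ji})$ satisfies {\rm(O)}.
\end{thm}

\begin{cor}\label{milnor}
Let $\LL$ be triangle-free, with each $L_{ij}$ empty or a knot. Then $\LL$ is realizable if and only if all Milnor invariants of each $L_i$ vanish and $\Arf(L_{ij})=\Arf(L_{ji})$ for all $i\neq j$.
\end{cor}

The ``if'' part of Corollary \ref{milnor} uses a theorem of the recent preprint \cite{P}. Nothing else in this paper depends on that preprint. Every 3-system is full or triangle-free, so Corollary \ref{three} and Theorem \ref{free} characterize all realizable 3-systems.

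\begin{rem}
Fullness cannot be dropped from Theorem \ref{main}. Let $L_1$ have two unknotted components, linking number $0$ and Sato--Levine invariant $2$. Let $L_{21},L_{31}$ be unknots and let $L_{23}$ be empty. Then $\Arf(L_1)=0$ by \cite{B}, so $\theta(\LL)=0$ by \S5. But $\bar\mu(1122)\neq0$, so $\LL$ is not realizable.
\end{rem}

Our method also handles self-intersections. Let $M$ be a closed connected oriented 3-manifold, $L\subset M$ an oriented link, and $\tau$ a smooth free orientation preserving involution of $L$. Call $(M,L,\tau)$ \emph{realizable} if some transverse immersion $M\to S^5$ identifies exactly the pairs $\{p,\tau p\}$ and induces the given orientation on $L$. Given a spin structure on $M-L$ and a component $K$ of $L$, let $\varepsilon(K)\in\Om_2=\Z_2$ be the class of the boundary of a tubular neighborhood of $K$.

\begin{thm}\label{imm}
$(M,L,\tau)$ is realizable if and only if $M-L$ has a spin structure which extends over no component of $L$ and satisfies
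\[
\varepsilon(\tau K)=\varepsilon(K)\ \text{ for all components }K,\qquad \varepsilon(K)=0\ \text{ if }\tau K=K .
\]
For $M=S^3$ the criterion is these equations with $\varepsilon(K)=\lk(K,L-K)\bmod 2$.
\end{thm}

For $M=S^3$ and a single double circle the equations hold automatically, and we recover \cite[Theorem 1.3]{O1}.

The closest earlier work is Ogasa's. Besides \cite{O1}, he treated two high dimensional spheres meeting in a sphere in \cite{O2}. In \cite{O3} he found a necessary condition, and some sufficient ones, for three 4-spheres in $S^6$. The idea of locating the obstruction in spin cobordism is his. His constructions use local moves on links. We instead build the complement of the spheres by surgery, in the manner of Kervaire \cite{K}.

\begin{prob}
Two points are left open here. For systems that are neither full nor triangle-free, Theorem \ref{surgery} gives a necessary and sufficient condition, but it involves an unspecified group. Can it be made numerical? Can the knot types be prescribed in Theorem \ref{free}?
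\end{prob}

Section 2 collects facts on spin cobordism. The two directions of Theorem \ref{main} are proved in \S3 and \S4. In \S5 we compute $\theta$ and derive Corollaries \ref{three} and \ref{split}. Triangle-free systems are treated in \S6, and immersions in \S7.

\section{Spin cobordism of tori and the Arf invariant}

We work in the smooth category, and homology is integral. We have $\Om_n=\Z,\ \Z_2\eta,\ \Z_2\eta^2,\ 0,\ \Z$ for $n=0,\dots,4$, where $\eta$ is the circle with the Lie (nonbounding) spin structure \cite{Ki}. On a closed spin surface, the classes in $\Om_1$ of embedded circles define a quadratic form $q$ on $H_1(\,\cdot\,;\Z_2)$. The class of the surface is $\Arf(q)$. Twisting the spin structure by $u\in H^1(\,\cdot\,;\Z_2)$ replaces $q$ by $q+u$.

\begin{prop}[{\cite[\S2]{O1}}]\label{arf}
Give a Seifert surface $F$ of $L\subset S^3$ the induced spin structure. A boundary component $K$ has class $\lk(K,L-K)\,\eta$. If $L$ is proper, then $F$ capped with discs has class $\Arf(L)\,\eta^2$.
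\end{prop}

If $L'\cup L''$ is proper, then
\begin{equation}\label{reverse}
\Arf(L'\cup -L'')\equiv\Arf(L'\cup L'')+\tfrac12\lk(L',L'')\pmod 2 .
\end{equation}
Indeed, the Jones polynomial of a proper $n$-component link $L$ takes the value $(-\sqrt2)^{n-1}(-1)^{\Arf L}$ at $t=\sqrt{-1}$, and reversing $L''$ multiplies the polynomial by $t^{-3\lk(L',L'')}$. See \cite{Li}.

The group law of $T^r=(S^1)^r$ makes $\Om_*(T^r)$ a graded commutative ring. Let $x_i$ be the $i$-th coordinate circle with the bounding spin structure. For $I\subset\{1,\dots,r\}$ let $x_I$ be the product of the $x_i$, $i\in I$, in increasing order. Since $T^r$ splits stably as a wedge of spheres, the $x_I$ form a basis over $\Om_*$.

Up to a sign convention, the coefficient of $x_I$ in $[Z,g]$ is the class of a regular fibre of $(g_i)_{i\in I}:Z\to T^I$. This is checked at once on the basis. It has three consequences.
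\begin{itemize}
\item A circle with spin class $e\eta$ and homology class $v\in\Z^r$ represents $e\eta+\sum v_kx_k$.
\item $x_i^2=\eta x_i$, because the $(1,-1)$-curve in a product of two bounding circles has $q=1$. So the rules \eqref{rules} hold.
\item $A_r$ is the kernel of $\Om_4(T^r)\to\Om_4$.
\end{itemize}

\begin{lem}\label{twist}
Let $Z$ be a closed spin 4-manifold, $g:Z\to T^r$ a map, and $N\subset Z$ a closed cooriented hypersurface with dual class $u\in H^1(Z)$. Let $v\in\Z^r$ and $e\in\Z_2$. Add $vu$ to $[g]\in H^1(Z;\Z^r)$, and twist the spin structure by $eu$. Then $[Z,g]$ changes by $\pm[N,g|_N]\,(e\eta+\sum v_kx_k)$.
\end{lem}

\begin{proof}
Assume that $g$ is constant along the intervals of a collar $N\times[0,1]$. Let $Q$ be the saddle cobordism, relative to the end points, from an interval to the disjoint union of an interval and a circle. Its planar spin structure is bounding on the circle.

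There are a map $\gamma:Q\to T^r$ and a relative mod 2 class on $Q$ which are trivial on the sides and on the outgoing interval, and which take the values $v$ and $e$ both on the incoming interval and on the circle. Twist the spin structure of $Q$ by this class. In $Z\times[0,1]$, replace $N\times[0,1]^2$ by $N\times Q$, mapped by $g|_N\cdot\gamma$. This is a spin cobordism over $T^r$ from the new $Z$ to the disjoint union of the old $Z$ and $N\times S^1$. The last manifold represents the stated product.
\end{proof}

\section{A necessary condition for the realization of systems of links}

Let $\LL$ be any $r$-system. For each circle $c$, identify $c_i$ with $c_j$ preserving orientations. Take tubular neighborhoods $c_i\times D^2\subset S^3_i$, framed by a Seifert surface of $L_{ij}$ when $c$ has type $\{i,j\}$. Let $E_i$ be the exterior of $L_i$.

Let $P$ be the oriented 5-manifold obtained from $\coprod S^3_i\times D^2$ by the plumbings
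\[
c_i\times D^2\times D^2\ni(p,z,w)\sim(p,w,z)\in c_j\times D^2\times D^2 ,
\]
with corners rounded. It is a regular neighborhood of the union $\Sigma$ of the zero sections. Its boundary $Z$ is the union of the pieces $E_i\times S^1$, glued along the 3-tori $T_c=c\times S^1\times S^1$. A \emph{marking} is a map $g:Z\to T^r$ that sends the circle factor of $E_i\times S^1$ to the $i$-th basis vector $e_i$ of $H_1(T^r)$, for each $i$.

\begin{prop}\label{coset}
$P$ is spin if and only if {\rm(A1)} holds. A marking exists if and only if {\rm(A2)} holds. If $\LL$ is admissible, then the classes $[Z,\sigma,g]$, where $\sigma$ runs over the spin structures of $P$ and $g$ over the markings, form exactly one coset of $J(\LL)$ in $A_r$.
\end{prop}

\begin{proof}
The unique spin structure of $S^3_i\times D^2$ restricts to $c_i\times D^2\times D^2$. With the product framing it gives the core the class $\lk(c_i,L_{ij}-c_i)\eta$, by Proposition \ref{arf}. The exchange of $z$ and $w$ is a constant rotation. So the spin structures can be glued exactly when (A1) holds. There are then two gluings at each $c$, and on $Z$ they differ by the class dual to $T_c$.

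A meridian of $L_{ik}$ is identified with the circle factor of $E_k\times S^1$. Hence a marking must restrict on $E_i$ to the class $\sum_k\lk(\,\cdot\,,L_{ik})e_k$. This class takes the framed longitude of $c_i\subset L_{ij}$ to $\sum_{k\ne i,j}\lk(c_i,L_{ik})e_k$. So the classes prescribed on the pieces agree on all $T_c$ exactly when (A2) holds. By the Mayer--Vietoris sequence, this is the condition for a marking to exist. The same sequence shows that all markings arise from one by adding arbitrary $\Z^r$-multiples of the classes dual to the $T_c$.

Since $Z=\partial P$, the class $[Z,\sigma,g]$ lies in $A_r$. The torus $T_c$ is a product of three spin circles with classes $\lambda_c,x_j,x_i$, and $g|_{T_c}$ is homotopic to the product of its restrictions to them. Thus $[T_c,g]=\pm x_ix_j\lambda_c$ for all $\sigma$ and $g$. Now apply Lemma \ref{twist}.
\end{proof}

\begin{dfn}
$\theta(\LL)\in A_r/J(\LL)$ is the coset in Proposition \ref{coset}.
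\end{dfn}

\begin{prop}\label{nec}
A system $\LL$ is realizable if and only if $P$ embeds in $S^5$. In that case $\LL$ is admissible and $\theta(\LL)=0$.
\end{prop}

\begin{proof}
An embedding of $P$, which we may take orientation preserving, gives a realization.

Conversely, take a realization. Trivialize the normal bundle of $S^3_j$ by a Seifert hypersurface $V_j$ transverse to the other spheres. The normal bundle of $L_{ij}$ in $S^3_i$ is the restriction of this bundle, and its induced framing is that of the Seifert surface $V_j\cap S^3_i$. So tubular neighborhoods of the spheres, chosen compatibly along the double circles, have union $P$.

Let $X$ be the closure of $S^5-P$. Both $P$ and $X$ inherit spin structures from $S^5$. Linking numbers with the spheres give a map $X\to T^r$ which restricts to a marking $g$. Hence $[Z,\sigma,g]=0$.
\end{proof}

\section{A sufficient condition for the realization of systems of links}

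We begin in a more general setting. Let $M$ be a closed oriented 3-manifold with $r$ components, transversely immersed in an oriented 5-manifold with connected image $\Sigma$. Let $P$ be a regular neighborhood of $\Sigma$. By general position, $\partial P$ is connected and $\pi_1(\partial P)\to\pi_1(P)$ is onto. Each component of $M$ has a meridian in $\pi_1(\partial P)$, well defined up to conjugacy.

\begin{thm}\label{surgery}
$P$ embeds in $S^5$ if and only if there are a spin structure on $P$, a finitely presented group $G$, and a map $g:\partial P\to BG$ such that:
\begin{enumerate}
\item[(a)] the images of the $r$ meridians normally generate $G$ and form a free basis of $H_1(G)$;
\item[(b)] the kernel of $H_2(\partial P)\to H_2(P)$ maps onto $H_2(G)$;
\item[(c)] $[\partial P,g]=0$ in $\Om_4(BG)$.
\end{enumerate}
The embedding can then be chosen with $\pi_1(S^5-\Sigma)\cong G$.
\end{thm}

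\begin{proof}
If $S^5=P\cup X$, take $G=\pi_1(X)$. Then (a) follows from van Kampen's theorem and Alexander duality. Condition (b) follows from $H_2(\partial P)\cong H_2(P)\oplus H_2(X)$, and (c) is clear.

Conversely, let $X\to BG$ be a spin null-cobordism of $(\partial P,g)$. Since $G$ is finitely presented, spin surgeries on 0- and 1-spheres in the interior make $X$ connected and $\pi_1(X)\to G$ an isomorphism. Let $Y=P\cup X$, a closed spin 5-manifold. The group $\pi_1(Y)$ is a quotient of $G$ in which the meridians die. So $Y$ is simply connected by (a).

\emph{Claim. The map $\pi_2(X)\to H_2(Y)$ is onto.}

The group $H_2(Y,X)\cong H_2(P,\partial P)\cong H^3(\Sigma)\cong\Z^r$ has the meridian discs as a basis. By (a), its boundary map to $H_1(X)$ is injective. So $H_2(X)\to H_2(Y)$ is onto. By (b) and Hopf's exact sequence
\[\pi_2(X)\to H_2(X)\to H_2(G)\to0,\]
the group $H_2(X)$ is generated by spherical classes and by classes from $\partial P$ that vanish in $P$. The latter vanish in $Y$. This proves the Claim.

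Thus any $\alpha\in H_2(Y)$ is represented by a 2-sphere in the interior of $X$. The sphere is embedded by general position, and its normal bundle is trivial because $X$ is spin. Surgery on it gives $Y'=P\cup X'$. The spin structure extends, and neither $\pi_1(X)$ nor the homomorphism from $\pi_1(\partial P)$ changes. So the Claim holds again for $Y'$.

We now follow Kervaire and Milnor \cite[Lemmas 5.6--5.8]{KM}. If $H_2(Y)$ is infinite, let $\alpha$ generate an infinite cyclic summand. Then $H_2(Y')\cong H_2(Y)/\langle\alpha\rangle$. If $H_2(Y)$ is finite and nonzero, take any $\alpha\ne0$. Then $H_2(Y')/\langle\alpha'\rangle\cong H_2(Y)/\langle\alpha\rangle$, where $\alpha'$ is the class of the new 2-sphere. In dimension five the surgery changes the second Betti number, so $\alpha'$ has infinite order. Hence the torsion subgroup of $H_2(Y')$ is smaller than $H_2(Y)$.

After finitely many steps $Y$ is a homotopy 5-sphere. It is diffeomorphic to $S^5$ by \cite{KM,Sm}, and it contains $P$.
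\end{proof}

\begin{prop}\label{suff}
A full admissible system with $\theta(\LL)=0$ has a realization with $\pi_1(S^5-\Sigma)\cong\Z^r$.
\end{prop}

\begin{proof}
By Proposition \ref{coset}, there are $\sigma$ and a marking $g$ with $[Z,\sigma,g]=0$. Take $G=\Z^r$. Then (a) and (c) hold. For each pair $\{i,j\}$ there is a circle $c$ of that type. The torus $\{p\}\times S^1\times S^1\subset T_c$ bounds in $P$ and maps to $\pm e_i\wedge e_j\in H_2(\Z^r)$. This gives (b).
\end{proof}

It remains to control the knot types. We use the following results.
\begin{itemize}
\item A 3-knot with group $\Z$ bounds a simply connected Seifert hypersurface \cite{L1}. If moreover $\pi_2$ of its complement vanishes, the knot is trivial \cite[\S23]{L2}.
\item Closed simply connected 4-manifolds with isomorphic intersection forms become diffeomorphic after connected sum with copies of $S^2\times S^2$ \cite{W}.
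\end{itemize}
The moves in Step 3 below are the high dimensional pass-moves of Ogasa \cite{O2}. The point is to perform them away from the other spheres.

\begin{prop}\label{unknot}
If a full system $\LL$ has a realization with $\pi_1(S^5-\Sigma)\cong\Z^r$, then $(\LL,X_1,\dots,X_r)$ is realizable for all 3-knots $X_1,\dots,X_r$.
\end{prop}

\begin{proof}
Write $S_i$ for the image of $S^3_i$. Tying a 3-knot into $S_i$, in a small ball that misses the other spheres, does not change the system. So it is enough to make all the $S_i$ trivial knots.

\emph{Step 1: Seifert hypersurfaces.} The group of $S_i$ is a quotient of $\Z^r$, so it is $\Z$. Tie into $S_i$ a reflected copy of itself, oriented as its cobordism inverse. By van Kampen's theorem $\pi_1(S^5-\Sigma)$ is unchanged. Now $S_i$ has group $\Z$ and signature zero. So it bounds a simply connected spin hypersurface $V_i$ of signature zero.

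Add small copies of $S^2\times S^2$ to $V_i$ inside $S^5$. By Wall's theorem we may assume that $V_i$ is a punctured connected sum of copies of $S^2\times S^2$. Give it the standard decomposition into a 0-handle and 2-handles. With suitable orientations of the cores, its Seifert matrix $B$ satisfies
\[B+B^T=B_0+B_0^T,\qquad B_0=\bigoplus\begin{pmatrix}0&1\\0&0\end{pmatrix}.\]

\emph{Step 2: the cocores of $V_i$ can be made disjoint from all $S_j$, $j\neq i$.} In this step we move $V_i$ by isotopies that preserve $S_i$ as a set. The realization is not changed.

First move the boundaries of the cocores into a small ball in $S_i$ that misses the other spheres. Then put the cocores in general position. Each cocore $D$ now has intersection number zero with each $S_j$.

Let $p,q\in D\cap S_j$ have opposite signs. Join them by an arc $\alpha\subset D$ and an arc $\beta\subset S_j$, avoiding the other intersection points and the double circles. Push $\beta$ off $S_j$ along a normal field which points along $\alpha$ at both ends. This turns $\alpha\cup\beta$ into a loop in $S^5-\Sigma$. Twisting the normal field adds any multiple of the meridian of $S_j$ to this loop. Leading $\beta$ around a component of $L_{jk}$ adds any multiple of the meridian of $S_k$; here we use fullness. The meridians generate $\pi_1(S^5-\Sigma)=\Z^r$, so we can make the loop null-homotopic.

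By general position, $\alpha\cup\beta$ then bounds an embedded Whitney disc whose interior misses $\Sigma$ and all cocores. Since the signs are opposite, along its boundary the disc has a nonzero normal field which is tangent to $D$ on $\alpha$ and normal to $S_j$ on $\beta$. The field extends over the disc, because the normal bundle has rank 3 and $\pi_1(S^2)=0$. So the Whitney move applies. It removes $p$ and $q$ and creates no new intersections. It is supported away from $S_i$ and the other cocores, and we carry $V_i$ along. Repeating this finishes Step 2.

\emph{Step 3: changing $B$ to $B_0$.} The matrix $B_0-B$ is skew-symmetric. So it is a sum of matrices $\pm(E_{ab}-E_{ba})$, where the $E_{ab}$ are matrix units. For each summand take new, nearby parallel copies of the cocores of the handles $a$ and $b$. Join their centers by an arc whose interior lies in the connected set $S^5-V_i$. Do this for all $i$. By Step 2 and general position, the resulting 2-complexes are pairwise disjoint, and those belonging to $V_i$ miss every $S_j$ with $j\ne i$.

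In a small neighborhood of each complex, re-embed $V_i$ as follows. Make the two handles thin near the two cocores. Then push a small disc of core $a$ along the arc and once through core $b$, carrying the thin handle with it. The effect is to tube core $a$ to a small meridian 2-sphere of core $b$, and this sphere may be given either orientation. So $B_{ab}$ changes by $\pm1$, with the sign we wish. The entry $B_{ba}$ changes by the opposite amount, because $B+B^T$ is fixed. No other entry changes.

The neighborhoods are disjoint, and each meets only its own sphere. So the new spheres still realize $\LL$. Each now bounds a hypersurface with Seifert matrix $B_0$. This hypersurface is simply connected, and so is its complement, since it has a 2-dimensional spine. Thus the knot group is $\Z$. The module $\pi_2$ of the knot complement is presented by $tB_0+B_0^T$, which is invertible over $\Z[t^{\pm1}]$. So each sphere is a trivial knot.
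\end{proof}

Theorem \ref{main} follows from Propositions \ref{nec}, \ref{suff} and \ref{unknot}.

\section{The proof of Corollaries \ref{three} and \ref{split}}

Let $\LL$ be admissible, not necessarily full, and fix a spin structure $\sigma$ on $P$. We first choose a convenient marking.

For $c$ of type $\{i,j\}$ and $k\ne i,j$, choose $h_{ck}:c\to S^1$ of degree $\ell_{ck}$. Choose $h_{ik}:E_i\to S^1$ representing $\lk(\,\cdot\,,L_{ik})$. On the boundary torus of $c_i$ we require $h_{ik}(p,z)=z$ if $c$ has type $\{i,k\}$, and $h_{ik}(p,z)=h_{ck}(p)$ otherwise. The regular fibres of $h_{ik}$ are the parts in $E_i$ of Seifert surfaces of $L_{ik}$. The formulas
\[g_i(x,w)=w,\qquad g_k(x,w)=h_{ik}(x)\quad(k\neq i)\qquad\text{on }E_i\times S^1\]
define a marking. Write
\[[Z,\sigma,g]=\sum a_{ij}\,\eta^2x_ix_j+\sum b_{ijk}\,\eta x_ix_jx_k+\sum m_{ijkl}\,x_ix_jx_kx_l .\]

\begin{prop}\label{coeff}
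In (1) and (2), the surfaces carry the spin structures induced from $\sigma$ as in the proof.
\begin{enumerate}
\item[(1)] $a_{ij}$ is the class of a closed surface made of Seifert surfaces of $L_{ij}$ and $L_{ji}$. If $L_{ij}$ is proper, then $a_{ij}=\Arf(L_{ij})+\Arf(L_{ji})$.
\item[(2)] $\chi_{ijk}=b_{ijk}+a_{ij}+a_{ik}+a_{jk}$ is the class of a closed surface made of Seifert surfaces of $L_{ij}\cup-L_{ik}$, $L_{jk}\cup-L_{ji}$ and $L_{ki}\cup-L_{kj}$. If these three links are proper, then $\chi_{ijk}$ is the sum of their Arf invariants.
\item[(3)] Let $\alpha\in T^r$ be generic. Let $t_i(jkl)$ be the signed number of points of $E_i$ at which $(h_{ij},h_{ik},h_{il})=(\alpha_j,\alpha_k,\alpha_l)$. Then
\[\pm m_{ijkl}=t_i(jkl)-t_j(ikl)+t_k(ijl)-t_l(ijk).\]
\end{enumerate}
\end{prop}

\begin{proof}
The coefficient of $x_I$ can be computed in the subsystem on the indices $I$. Indeed, let $P_I\subset\operatorname{int}P$ be a thinner plumbing for this subsystem. For $k\in I$, the formulas for $g_k$ extend over $P-S^3_k$; we use $h_{ck}$ near a circle $c$ that is not on $S^3_k$. So $P-\operatorname{int}P_I$ is a spin cobordism over $T^I$ from $Z$ to $\partial P_I$, and $\partial P_I$ receives a marking of the same form. We may therefore assume $r=2$ in (1) and $r=3$ in (2).

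(1) A regular fibre of $g$ is the union of a fibre of $h_{12}$ and a fibre of $h_{21}$. Each has the spin structure induced from its 3-sphere. In the proper case the common boundary circles are bounding. Cut along them, cap with discs, and apply Proposition \ref{arf}.

(2) Define a homomorphism $\chi:\Om_4(T^3)\to\Om_2$ as follows. Twist the spin structure by $[g_1]+[g_2]+[g_3]$ mod 2, and take a regular fibre of the map $(g_1/g_2,\,g_2/g_3)$ to $T^2$. Each of the four generators of $A_3$ is a 4-torus. After the twist it has the Lie spin structure, and the fibre is one linear 2-torus. So $\chi$ is nonzero on each generator, and $\chi[Z,\sigma,g]=\chi_{123}$.

On $E_1\times S^1$ the twisted structure is a product. The first factor has the structure of $S^3_1$ twisted by $[h_{12}]+[h_{13}]$, and the second has the Lie structure. The fibre meets this piece in the graph of a constant multiple of $h_{12}$ over a fibre $F_1$ of $h_{12}/h_{13}$. The surface $F_1$ has one longitudinal boundary curve on each boundary torus. It is a Seifert surface of $L_{12}\cup-L_{13}$.

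The shear $(x,w)\mapsto(x,w/h_{12}(x))$ makes the graph horizontal. It preserves the spin structure, since its derivative is unipotent with respect to the Lie framing of $S^1$. On $F_1$ we have $[h_{12}]=[h_{13}]$, so the twist vanishes there. Hence $F_1$ has the spin structure induced from $S^3_1$. The other two pieces are treated by cyclic symmetry. In the proper case we finish as in (1).

(3) Count the preimages of $(\alpha_i,\alpha_j,\alpha_k,\alpha_l)$. On $E_n\times S^1$ with $n\notin\{i,j,k,l\}$ there are none, since the map factors through the 3-manifold $E_n$. On $E_i\times S^1$ they are the points counted by $t_i(jkl)$, and similarly for $j,k,l$. The alternating signs come from the position of $w$ among the four coordinates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Assume that $\LL$ is admissible. We show that $\theta(\LL)=0$ is equivalent to (2) and (3). Put $\xi=\eta x_1x_2x_3$. Let $c$ have type $\{i,j\}$ and let $k$ be the third index. By \eqref{rules}, the generators of $J(\LL)$ belonging to $c$ are
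\[\varepsilon_c\,\eta^2x_ix_j+\ell_{ck}\,\xi\qquad\text{and}\qquad(\varepsilon_c+\ell_{ck})\,\xi .\]
Note that $\varepsilon_c+\ell_{ck}\equiv\lk(c_i,L_i-c_i)$ mod 2.

Suppose that some $L_i$ is not proper. Then $J(\LL)$ is spanned by $\xi$ and the $\eta^2x_ix_j$ with $L_{ij}$ not proper. So $\theta(\LL)=0$ means that $a_{ij}=0$ for all proper $L_{ij}$. This is (2).

Suppose that all $L_i$ are proper. Then $J(\LL)$ is spanned by the $\eta^2x_ix_j+\xi$ with $L_{ij}$ not proper. This is the common kernel of $\chi_{123}$ and the $a_{ij}$ with $L_{ij}$ proper. By (A2), $\lk(L_{ij},L_{ik})=\ell$ in each of the three spheres. So Proposition \ref{coeff} and \eqref{reverse} give $\chi_{123}\equiv\sum\Arf(L_i)+3\ell/2$. Hence $\theta(\LL)=0$ is equivalent to (2) and (3).

Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
Here $J(\LL)$ is spanned by the monomials $\eta^2x_ix_j$ and $\eta x_ix_jx_k$ with $L_{ij}$ not proper. So $\theta(\LL)=0$ if and only if $\theta$ vanishes for each subsystem on three indices and all $m_{ijkl}$ are zero. Take the $h_{ck}$ constant. Then the $h_{ik}$ extend over $M_i$. Both $t_i(jkl)$ and $\mu_i(jkl)$ equal the triple cup product of $[h_{ij}],[h_{ik}],[h_{il}]$ on $M_i$. Apply Proposition \ref{coeff}(3) and Theorem \ref{main}.
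\end{proof}

\section{The proof of Theorem \ref{free} and Corollary \ref{milnor}}

For $G$ and $m_j$ as in property (F), choose $BG$ so that it contains a wedge $R$ of circles representing the $m_j$. Then $H_n(BG,R)=0$ for $n\le2$. Therefore
\begin{equation}\label{rel}
\Om_3(BG,R)\cong H_3(BG,R)\cong H_3(G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{free}]
\emph{Necessity.} Condition (O) follows by keeping only two spheres. Now fix $i$. The spheres that meet $S^3_i$ are pairwise disjoint. Let $W$ be their exterior and let $G=\pi_1(W)$. By Alexander duality, $H_2(W)=0$ and $H_3(W,\partial W)\cong H^2(W)=0$. In particular $H_2(G)=0$. The meridians $m_j$ normally generate $G$ and form a basis of $H_1(G)$.

Choose the map $W\to BG$ so that on $S^3_j\times S^1\subset\partial W$ it is the projection to the $j$-th circle of $R$. It is constant on the framed longitudes of $E_i=S^3_i\cap W$. So its restriction to $E_i$ extends over $M_i$, with the surgery solid tori mapped into $R$. The image of $[M_i]$ in $H_3(BG,R)$ comes from $H_3(W,\partial W)=0$. By \eqref{rel}, $L_i$ has property (F).

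\emph{Sufficiency.} We may assume that $\Sigma$ is connected, since its components can be realized in disjoint balls. Let $G_i$ and $R_i$ be given by property (F) for $L_i$. The framed longitudes vanish in $H_1(G_i)$, so both sides of (A2) are zero. With (O), this shows that $\LL$ is admissible and that $\lambda_c=\varepsilon_c\eta$.

Homotope $M_i\to BG_i$ so that, on each surgery solid torus of $L_{ij}$, it is the projection to the $j$-th circle of $R_i$. By \eqref{rel}, the restriction $k_i:(E_i,\partial E_i)\to(BG_i,R_i)$ represents zero in $\Om_3(BG_i,R_i)$.

Let $K_0\subset T^r$ be the union of the coordinate tori $S^1_i\times S^1_j$ with $L_{ij}$ nonempty. It contains $R_i\times S^1_i$. Form $K$ by attaching $BG_i\times S^1_i$ to $K_0$ along $R_i\times S^1_i$, for every $i$. Then $H_n(K,K_0)=0$ for $n\le2$. The maps $k_i\times\mathrm{id}$ agree on the tori $T_c$, and so define a map $k:Z\to K$.

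Put $G=\pi_1(K)$. It is finitely presented. The coordinate circles normally generate it and form a basis of $H_1(G)$. The map $H_2(K_0)\to H_2(G)$ is onto, and $H_2(K_0)$ is generated by the images of the tori $\{p\}\times S^1\times S^1\subset T_c$. So (a) and (b) of Theorem \ref{surgery} hold. It remains to find $\sigma$ with $[Z,\sigma,k]=0$ in $\Om_4(K)$.

For every $\sigma$, the image of this class in $\Om_4(K,K_0)$ is a sum of products $\pm[E_i,k_i]\times[S^1]$, and hence is zero. So the class comes from $\Om_4(K_0)$. That group is generated by $\Om_4$ and the $\eta^2x_ix_j$ with $L_{ij}$ nonempty. In particular it injects into $\Om_4(T^r)$. The inclusion $K_0\subset T^r$ extends over $K$, and composing with $k$ gives a marking $g$. Thus $[Z,\sigma,g]$ is a sum of terms $\eta^2x_ix_j$, and it suffices to make their coefficients zero.

If $L_{ij}$ is proper, the coefficient of $\eta^2x_ix_j$ vanishes on $J(\LL)$. So it does not depend on $\sigma$ or $g$, and it is zero by Proposition \ref{coeff}(1) and (O). Otherwise some circle $c$ of type $\{i,j\}$ has $\varepsilon_c=1$. By Lemma \ref{twist}, changing the gluing of $\sigma$ at $c$ adds exactly $\eta^2x_ix_j$. Hence a suitable $\sigma$ exists.
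\end{proof}

\begin{proof}[Proof of Corollary \ref{milnor}]
Let $L=L_i$, and write $M_L$ for its zero surgery. We show that $L$ has property (F) if and only if its Milnor invariants vanish.

Assume (F). Let $\pi$ be the group of $L$, and let $\Phi$ be the free group on a set of meridians. By Stallings' theorem \cite{St}, the composite $\Phi\to\pi\to G$ induces isomorphisms on all lower central quotients. The maps $\Phi/\Phi_n\to\pi/\pi_n$ are onto, so $\pi/\pi_n\cong G/G_n$. The longitudes die in $G$, so they lie in every $\pi_n$. Thus the Milnor invariants vanish.

For the converse we use \cite[Theorem F(i)]{P}: a link in $S^3$ has all Milnor invariants zero if and only if it is concordant to a sublink of a homology boundary link. It remains to check two facts, which go back to \cite{L3}.

First, a sublink $L$ of a homology boundary link $L\cup L'$ has property (F). The group of $L\cup L'$ maps onto a free group whose rank is the number of components, and this map kills the longitudes. Realize it by a map from the exterior to a wedge of circles which, on each boundary torus, factors through the projection to the meridian. Attach 2-cells to the wedge along the images of the meridians of $L'$, and call the resulting 2-complex $C$. The meridians of $L\cup L'$ normally generate the free group and form a basis of its abelianization. So $H_2(C)=0$, and the meridians of $L$ normally generate $G=\pi_1(C)$ and form a basis of $H_1(G)$. The map extends to $M_L\to C$. Since $C$ is 2-dimensional, $[M_L]$ goes to zero in $H_3(G)$.

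Second, (F) is preserved by concordance. A concordance from $L$ to $L''$ gives a homology cobordism $U$ from $M_L$ to $M_{L''}$, and $\pi_1(U)$ is normally generated by the meridians. If $G$ works for $L$, then $BG\cup_{M_L}U$ has the homology of $BG$. Its fundamental group works for $L''$.
\end{proof}

\section{The proof of Theorem \ref{imm}}

Let $E$ be the exterior of $L$. Regard $S^1$ and $D^2$ as subsets of $\mathbb C$, and put
\begin{gather*}
N=\{(p,z,z')\in S^1\times D^2\times D^2:\ |zz'|\le\tfrac12\},\\
N'=N/\bigl((p,z,z')\sim(-p,z',z)\bigr).
\end{gather*}
Choose framings of the components of $L$. Parametrize the components so that $\tau$ is $p\mapsto p$ between two different components, and $p\mapsto-p$ on an invariant component. Form $P$ from $E\times\{|w|\le\frac12\}$ by attaching blocks as follows.
\begin{itemize}
\item For each pair $K\ne\tau K$, attach $N$. Over the boundary torus of $K$ use the map $(p,z,w)\mapsto(p,z,w/z)$. Over that of $\tau K$ use $(p,z,w)\mapsto(p,w/z,z)$.
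\item For each $K=\tau K$, attach $N'$ by $(p,z,w)\mapsto[p,z,w/z]$.
\end{itemize}
The functions $w$ and $zz'$ fit together to give $\varphi:P\to\mathbb C$. The set $\Sigma=\varphi^{-1}(0)$ is the image of a transverse immersion of $M$ with double point data $(L,\tau)$, and $P$ is a regular neighborhood of it.

\begin{lem}\label{spinP}
For any choice of framings, $P$ is spin if and only if the condition of Theorem \ref{imm} holds.
\end{lem}

\begin{proof}
$P$ is spin exactly when some spin structure on $E$ agrees, on the boundary tori, with structures induced from the blocks. We list the latter. Let $m$ and $l$ be the meridian and the framed longitude of a boundary torus.

Give $N$ the spin structure in which the core, with the product framing, has class $e\eta$. On the torus $\{|z|=1,\ z'=0\}$, the normal coordinate $z'$ gives $q(m)=0$ and $q(l)=e$. The gluing uses $w=zz'$ instead, which twists once along $m$. So $q(m)=1$ and $q(l)=e$, and the torus has Arf invariant $e$. The same holds on the other torus. Thus $N$ induces exactly those pairs of structures which extend over neither $K$ nor $\tau K$ and satisfy $\varepsilon(K)=\varepsilon(\tau K)$.

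The two spin structures of $N'$ lift to the same structure on its double cover $N$. To identify it, note that $p^2$, $z+z'$ and $p(z-z')$ are global coordinates on $N'$. The corresponding framing of the tangent bundle gives a spin structure. In its lift, the core of $N$ with the normal framing $(z+z',\,p(z-z'))$ has class $\eta$. This normal framing differs from the product framing by one twist, so $e=0$. Thus $N'$ induces only the structure which does not extend over $K$ and has $\varepsilon(K)=0$.
\end{proof}

Suppose that the condition holds. Apply Theorem \ref{surgery} with $G=\Z$ and $g=\varphi/|\varphi|$. Conditions (a) and (b) are clear. Since $\Om_3=0$, we have $\Om_4(S^1)\cong\Om_4$. So (c) holds, because $\partial P$ bounds the spin manifold $P$. Hence $P$ embeds in $S^5$, and $(M,L,\tau)$ is realizable.

Conversely, take a realization with image $\Sigma$. The normal bundle of a double circle is locally a sum of two oriented planes, which the monodromy preserves or exchanges. So the circle has a neighborhood $N$ or $N'$ in which $\Sigma=\{zz'=0\}$.

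Let $u\in H^1(S^5-\Sigma)$ be the linking number with $\Sigma$. In a block, $u-[zz'/|zz'|]$ vanishes on the meridians, so it is pulled back from the core circle. We make it zero by a change of coordinates with a suitable integer $n$. In $N$ we replace $z$ by $p^nz$, and in $N'$ we replace $(z,z')$ by $(p^nz,(-p)^nz')$.

Over $E$, the class $u$ has degree one on the fibres of the normal circle bundle. So it trivializes that bundle, and over $\partial E$ this trivialization is homotopic to $w=zz'$. Therefore a neighborhood of $\Sigma$ is one of the manifolds $P$. It is spin, and Lemma \ref{spinP} gives the condition.

Finally let $M=S^3$. The only spin structure on $E$ that extends over no component is the standard one twisted by $\lk(\,\cdot\,,L)$. It has $q(m)=1$. On the zero-framed longitude $l$ of $K$ it has $q(l)\equiv\lk(K,L-K)$. Hence $\varepsilon(K)\equiv\lk(K,L-K)$ mod 2. \qed

\end{document}
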